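\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem*{teo1}{Theorem 1}
\newtheorem*{teo2}{Theorem 2}
\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{dfn*}{Definition}
\newtheorem{dfn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Wm}{\mathbb{W}}
\newcommand{\Hm}{\mathbb{H}}
\newcommand{\Tm}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}(T)}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Lb}{\mathrm{Lb}(\lambda,G)}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Simple linear group compactifications in any characteristic]{Normality and smoothness of simple linear\\ group compactifications in any characteristic}
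\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semisimple group and $V$ a sum of simple modules such that the closure of $G$ in $\mathbb P(\End(V))$ has a unique closed orbit. Gandini and Ruzzi determined, in characteristic zero, when this closure is normal and when it is smooth. We solve both problems in every characteristic, bad primes included. New obstructions to normality come from the closed orbit, from reducible Weyl modules of a Levi subgroup, and from a short list of Dynkin subdiagrams in characteristics $2$, $3$ and $5$.
\end{abstract}

\maketitle

\section*{Introduction.}

Let $G$ be a connected semisimple group over an algebraically closed field $\Bbbk$ of characteristic $p>0$. Choose a maximal torus $T$ and a set $\Delta$ of simple roots. Let $\X$ be the character lattice, $\Lambda$ the weight lattice and $\Lambda^+$ the set of dominant weights. For $\mu\in\Lambda^+$, let $V(\mu)$ be the simple module of highest weight $\mu$ for the simply connected cover of $G$. A finite set $\Pi\subset\Lambda^+$ lying in one coset of $\X$ gives a projective representation $V_\Pi=\bigoplus_{\mu\in\Pi}V(\mu)$ of $G$, hence a variety
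$$
X_\Pi=\overline{(G\times G)[\mathrm{Id}]}\subset\mathbb P(\End(V_\Pi)).
$$
We call $X_\Pi$ a \emph{compactification of $G$} if $G\to X_\Pi$ is an open immersion. This can always be arranged by replacing $G$ with its image.

In characteristic zero, Timashev \cite{Ti} described the local structure of $X_\Pi$ and expressed its normality through tensor product decompositions. For varieties with one closed orbit, an explicit answer was found by Bravi, Gandini, Maffei and Ruzzi \cite{BGMR} when $G$ is adjoint, and by Gandini and Ruzzi \cite{GR} in general: $X_\Pi$ is normal exactly when $\Pi$ contains certain weights, the little brothers of its maximal element. These proofs use complete reducibility and Kannan's projective normality theorem \cite{Ka} in characteristic zero.

In positive characteristic the normal embeddings of $G$ are well understood \cite[Ch.~6]{BK}, but we know of no criterion telling which $X_\Pi$ are normal. The closest results concern particular reductive monoids. Doty and Hu \cite{DH} treated the orthogonal monoids in odd characteristic (see \cite{Dy} for a survey that includes the symplectic ones). Bruns \cite{Br} studied algebras generated by minors, and observed that the $2\times2$ minors of a $4\times4$ matrix behave exceptionally in characteristic $2$.

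We now set up the statement. Write $\nu\leq\mu$ if $\mu-\nu\in\mathbb N\Delta$, and $\nu\leq_{\mathbb Q}\mu$ if $\mu-\nu\in\mathbb Q_{\geq0}\Delta$. The set $\Pi$ is \emph{simple} if it has a unique maximal element $\lambda$ for $\leq_{\mathbb Q}$; this is the case of one closed orbit. Put
$$I=\Supp(\lambda)=\{\alpha\in\Delta:\langle\lambda,\alpha^\vee\rangle\neq0\}.$$
We always assume that $I$ meets every connected component of $\Delta$, since otherwise a factor of $G$ acts trivially. Let $L$ be the standard Levi subgroup with simple roots $\Delta\smallsetminus I$ and let $W_L$ be its Weyl group. Consider the monoid
$$
\Gamma=\{y\in\X: wy\leq_{\mathbb Q}0\text{ for all }w\in W_L\}.
$$
Let $\Hb$ be the finite set of nonzero $L$-dominant elements of $\Gamma$ that are not sums of two nonzero elements of $\Gamma$. The set of \emph{little brothers} is
$$
\Lb=\{\lambda+h: h\in\Hb,\ -h\notin I\}.
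$$
It does not depend on $p$. It agrees with the set defined in \cite{GR} under the lower bound on the coefficients of $\lambda$ imposed there (see Remark~\ref{oss:zero}). We impose no such bound.

\begin{dfn*}
The prime $p$ is \emph{forbidden} for $I$ if there are a connected component $K$ of $\Delta\smallsetminus I$ and a root $\alpha\in I$ adjacent to $K$ such that $p$ occurs in the corresponding row below.
\begin{center}
\begin{tabular}{l|l|l|l}
 & type of $K\cup\{\alpha\}$ & condition & $p$\\ \hline
first kind & $\mathsf B_n,\ \mathsf C_n,\ \mathsf F_4$ & $\alpha$ long & $2$\\
 & $\mathsf G_2$ & $\alpha$ long & $3$\\
 & $\mathsf G_2$ & $\alpha$ short & $2$\\ \hline
second kind & $\mathsf D_n$ $(n\geq4)$ & & $2$\\
 & $\mathsf E_6,\ \mathsf E_7,\ \mathsf E_8$ & & $2,3$\\
 & $\mathsf E_8$ & $K$ of type $\mathsf E_7$ & $5$
\end{tabular}
\end{center}
\end{dfn*}

\begin{teo1}[see Theorem~\ref{teo:normal}]
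Let $\Pi$ be simple with maximal element $\lambda$. Then $X_\Pi$ is a normal compactification of $G$ if and only if all of the following hold:
\begin{itemize}
\item[i)] $\Pi\supset\Lb$;
\item[ii)] $p$ does not divide $\langle\lambda,\alpha^\vee\rangle$ for any $\alpha\in I$;
\item[iii)] for every $\mu\in\Lb$, the Weyl module of $L$ of highest weight $\mu-\lambda$ is simple;
\item[iv)] $p$ is not forbidden for $I$.
\end{itemize}
\end{teo1}

Condition iii) is combinatorial too, since a Weyl module is simple exactly when its Jantzen sum vanishes. It follows from iv) when $G$ is adjoint, and it is automatic for large $p$. On the other hand, for every $p$ it fails for a suitable support in $\mathrm{SL}(p+3)$. As a sample consequence of the theorem, the closure of $\mathsf E_8$ in $\mathbb P(\End(\mathfrak g))$ is normal if and only if $p\geq7$.

When iii) and iv) hold we also obtain a criterion for modules that are not semisimple (Theorem~\ref{teo:any}). For such modules in the remaining cases we only have the non-combinatorial criterion of Proposition~\ref{prop:tangent}.

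Smoothness is less sensitive to $p$. Let $X_\Pi^{\mathbb C}$ be the complex variety defined by the same root datum and the same set $\Pi$; the smooth ones are listed in \cite{BGMR} and \cite{GR}.

\begin{teo2}[see Theorem~\ref{teo:smooth}]
Let $\Pi$ be simple with maximal element $\lambda$. Then $X_\Pi$ is a smooth compactification of $G$ if and only if $X^{\mathbb C}_\Pi$ is a smooth compactification of $G_{\mathbb C}$, condition ii) holds and, in case $p=2$, $G$ has no simple factor of the following two sorts:
\begin{itemize}
\item[--] $\mathrm{Sp}(2r)$ with $r\geq2$, whose diagram meets $I$ in the long simple root only;
\item[--] $\mathsf G_2$, whose diagram meets $I$ in the short simple root only.
\end{itemize}
\end{teo2}

Section 1 reduces normality to the cotangent space of a reductive monoid, and relates products of matrix coefficients to embeddings of Weyl modules in tilting modules. Section 2 establishes the embeddings we need and exhibits those that fail. Normality is treated in Section 3 and smoothness in Section 4. Simple roots are numbered as in Bourbaki.

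\section{Preliminaries.}

Let $H$ be a connected reductive group; all modules are finite dimensional. For a dominant weight $\mu$, let $V(\mu)$, $\Wm(\mu)$, $\Hm(\mu)$ and $\Tm(\mu)$ be the simple, Weyl, dual Weyl and indecomposable tilting modules, and put $\chi(\mu)=\ch\Wm(\mu)$. A subscript indicates the group when necessary.

Let $\cf(N)\subset\Bbbk[H]$ be the span of the matrix coefficients of $N$. It contains the coefficients of all subquotients of $N$, and $\cf(N\otimes N')=\cf(N)\cf(N')$. A set $\pi$ of dominant weights is \emph{saturated} if it contains every dominant weight below one of its elements. We then let $\Bbbk[H]_\pi$ be the sum of the spaces $\cf(N)$ with all dominant weights of $N$ in $\pi$. For a set of weights stable under the Weyl group, these notions refer to its dominant elements.

We use the following facts. For (F1)--(F3) see \cite[II.2, II.4, II.5, II.14, A, E]{Ja} and \cite{Do1,Do2}; (F4) is the PRV theorem \cite{Ku,Ma}.
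\begin{itemize}
\item[(F1)] Tilting modules are self-dual for the contravariant duality. They are preserved by tensor products and by restriction to Levi subgroups. We have $\Wm(\mu)\subset\Tm(\mu)$, and the quotient is filtered by Weyl modules of smaller highest weights. If $N$ is tilting, then $\mathrm{Ext}^1(\Wm(\nu),N)=0$ and $\dim\Hom(\Wm(\nu),N)$ is the coefficient of $\chi(\nu)$ in $\ch N$. Finally, $\Wm(\mu+\kappa)$ embeds in $\Wm(\mu)\otimes\Wm(\kappa)$.
\item[(F2)] Let $M$ be a set of simple roots and $N$ a module with all weights $\leq\sigma$. The \emph{truncation} of $N$ to $M$ is the sum of its weight spaces with weights in $\sigma-\mathbb NM$. Truncation is exact and commutes with tensor products. For $\mu\in\sigma-\mathbb NM$ it takes $V(\mu),\Wm(\mu),\Tm(\mu)$ to the corresponding modules of the Levi subgroup of $M$, and it kills them for the other $\mu\leq\sigma$.
\item[(F3)] If $\pi$ is finite and saturated, the generalized Schur algebra $\Bbbk[H]_\pi^*$ is a module with coefficient space $\Bbbk[H]_\pi$. It is filtered by the modules $\Wm(\nu)$, $\nu\in\pi$, each occurring $\dim\Wm(\nu)$ times.
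\item[(F4)] If $\nu=y_1+y_2$ is dominant and $\mu_i$ is the dominant conjugate of $y_i$, then $\chi(\nu)$ occurs in $\chi(\mu_1)\chi(\mu_2)$.
\end{itemize}

The first of the next two lemmas is standard, and the second is a partial converse. For related results on faithful tilting modules see \cite{MS,HX}.

\begin{lem}\label{lem:embed}
Let $\pi$ be finite and saturated and let $N$ be tilting. Suppose that every $\Wm(\nu)$, $\nu\in\pi$, embeds in a sum of copies of $N$. Then so does every module filtered by these Weyl modules, and $\Bbbk[H]_\pi\subset\cf(N)$. In particular $\Bbbk[H]_\pi=\sum_{\nu\in\pi}\cf(\Tm(\nu))$.
\end{lem}

\begin{proof}
Let $A\subset A'$ be such that $A$ and $A'/A$ have such filtrations and both embed. By (F1) the embedding of $A$ extends to a map defined on $A'$. Together with the embedding of $A'/A$, this map embeds $A'$. Now apply (F3).
\end{proof}

\begin{lem}\label{lem:obstruction}
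Let $\pi$ be finite and saturated, let $\nu\in\pi$, and let $N$ be a tilting module with dominant weights in $\pi$. Suppose that $\Tm(\mu)$ is a summand of $N$ for all $\mu\in\pi$ with $\mu>\nu$, and that some nonzero $x\in\Wm(\nu)$ is killed by all maps $\Wm(\nu)\to N$. Then $\cf(N)\neq\Bbbk[H]_\pi$.
\end{lem}

\begin{proof}
Order $\pi$ totally, refining $\leq$, so that the weights after $\nu$ are exactly those greater than $\nu$. For $\mu\in\pi$, let $J_\mu$ be the ideal of the group algebra $\Bbbk H$ that annihilates $\Tm(\mu')$ for all $\mu'$ preceding $\mu$. By Lemma~\ref{lem:embed} and (F3), the image of $J_\mu$ in $\End_\Bbbk(\Tm(\mu))$ has dimension $(\dim\Wm(\mu))^2$. Moreover $J_\mu$ kills $\Tm(\mu)/\Wm(\mu)$ and the kernel of $\Tm(\mu)\to\Hm(\mu)$. So this image is the whole of $\Hom_\Bbbk(\Hm(\mu),\Wm(\mu))$.

By duality there is a linear form $\xi\neq0$ on $\Hm(\nu)$ that vanishes on the images of all maps $N\to\Hm(\nu)$. Choose $a\in J_\nu$ acting on $\Tm(\nu)$ as $x\otimes\xi$. Then $a$ kills the image of every map $N\to\Tm(\nu)$ and of every map $\Tm(\nu)\to N$.

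Let $\mu>\nu$, and suppose that $a$ kills $\Tm(\mu')$ for all $\mu'\neq\nu$ preceding $\mu$. By Lemma~\ref{lem:embed}, $\Tm(\mu)/\Wm(\mu)$ embeds in a sum of preceding modules $\Tm(\mu')$. As $\Tm(\mu)$ is a summand of $N$, the element $a$ kills this quotient. Dually, $a$ kills the kernel of $\Tm(\mu)\to\Hm(\mu)$. Thus we can correct $a$ by an element of $J_\mu$ so that it kills $\Tm(\mu)$ as well.

In the end $a$ kills all $\Tm(\mu)$ with $\mu\in\pi\smallsetminus\{\nu\}$, but not $\Tm(\nu)$. The existence of $x$ shows that $\Tm(\nu)$ is not a summand of $N$. So $a$ kills $N$, and $\cf(\Tm(\nu))\not\subset\cf(N)$.
\end{proof}

We return to $G$, $\lambda$ and $L$, and write $\leq_L$ for the dominance order of $L$. Define $c_\beta(y)$ by $y=-\sum_{\beta\in\Delta}c_\beta(y)\beta$, and put
$$\deg y=\sum_{\alpha\in I}c_\alpha(y),\qquad \Gamma'=\Gamma\smallsetminus\{0\},\qquad \Gamma''=\Gamma'+\Gamma'.$$
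An $L$-dominant character $y$ lies in $\Gamma$ exactly when $y\leq_{\mathbb Q}0$. If moreover $\deg y=0$, then $(y,y)\leq0$; hence $\deg$ is positive on $\Gamma'$. The weights of $\Wm_L(\mu_1+\mu_2)$ are the sums of a weight of $\Wm_L(\mu_1)$ and a weight of $\Wm_L(\mu_2)$. It follows that $\Gamma$, $\Gamma'$, $\Gamma''$ are saturated for $L$, and that
\begin{equation}\label{eq:rootlattice}
\Gamma\cap\mathbb Z\Delta\ \text{ is generated by the weights of the modules }\Wm_L(-\alpha),\ \alpha\in I.
\end{equation}
These weights are the roots of degree one.

If $y\in\Gamma$ is $L$-dominant and $\varepsilon>0$ is small, then $\lambda+\varepsilon y$ is dominant and $\leq_{\mathbb Q}\lambda$. Hence $\Gamma$ spans the tangent cone at $\lambda$ of the convex hull of $W\lambda$, where $W$ is the Weyl group of $G$. The weight $-\lambda$ is interior to this cone. Set
$$
R=\Bbbk[L]_\Gamma,\qquad \m=\Bbbk[L]_{\Gamma'},\qquad Z=\operatorname{Spec}R.
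$$
Then $R=\Bbbk\oplus\m$, and $\m$ is the ideal of a point $0\in Z$. We have $\m^2\subset\Bbbk[L]_{\Gamma''}$, and (F3) gives
\begin{equation}\label{eq:dim}
\dim\m/\Bbbk[L]_{\Gamma''}=\sum_{h\in\Hb}(\dim\Wm_L(h))^2 .
\end{equation}

Let $P=LU$ be the standard parabolic subgroup and $U^-$ the opposite of its unipotent radical. We write $e_\gamma,f_\gamma$ for Chevalley root vectors. Call a module $V$ of the simply connected cover \emph{admissible} if $\lambda$ is one of its weights and all its weights lie in $\lambda+\X$ and are $\leq_{\mathbb Q}\lambda$. Define $X_V\subset\mathbb P(\End(V))$ as before. Twisting by $-\lambda$ makes $V$ an $L$-module $V_\lambda\oplus V'$, where $V_\lambda$ is trivial and the weights of $V'$ lie in $\Gamma'$. Let $e\in\End(V)$ be the projection onto $V_\lambda$.

The next proposition replaces the slice used in \cite{Ti}.

\begin{prop}\label{prop:tangent}
Let $V$ be admissible. Then $X_V$ is a normal compactification of $G$ if and only if
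\begin{itemize}
\item[a)] the maps $\mathfrak u^-\to\End(V)$, $a\mapsto ae$, and $\mathfrak u\to\End(V)$, $b\mapsto eb$, are injective, and
\item[b)] $\cf(V')+\m^2=\m$.
\end{itemize}
In this case $X_V$ is covered by open sets isomorphic to $Y=U^-\times Z\times U$.
\end{prop}

\begin{proof}
The $L$-dominant elements of $\Gamma$ form a monoid with finitely many generators $\gamma_i$. By (F1) and Lemma~\ref{lem:embed}, the spaces $\cf(\Tm_L(\gamma_i))$ generate $R$. Inverting a suitable character, a positive multiple of $-\lambda$, turns $R$ into $\Bbbk[L]$. A function $f\in\Bbbk[L]$ lies in $R$ if and only if $f(l\eta(t)l')$ is regular at $t=0$ for all $l,l'\in L$ and all $G$-antidominant cocharacters $\eta$. So $R$ is defined by valuations, and $Z$ is a normal variety containing $L$ as an open subset.

By the Cartan decomposition of $G(\Bbbk((t)))$, every point of $X_V$ is a $G\times G$-translate of $\lim_{t\to0}\eta(t)$ for some antidominant $\eta$. Hence the translates of $X^\circ=\{[x]\in X_V: exe\neq0\}$ cover $X_V$. Normalizing $exe=e$, we identify $X^\circ$ with the closure of the image of
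$$
\Psi:Y\longrightarrow\End(V),\qquad (u^-,z,u)\longmapsto u^-zu .
$$

Let $\eta_0$ be a central cocharacter of $L$ that is negative on $I$. The maps $x\mapsto\eta_0(t)x\eta_0(t)$ contract $X^\circ$ to $e$. They lift to an action contracting $Y$ to $o=(1,0,1)$. We claim that $o$ is the only point of $\Psi^{-1}(e)$.

Suppose that $u^-zu=e$, so that $z$ has rank $\dim V_\lambda$ on $V$. The Cartan decomposition for $L$ gives $z=l\,(\lim\eta(t))\,l'$ with $\eta$ nonnegative on $\Gamma$. The rank condition forces $\eta$ to be positive on the weights of $V'$, and therefore on $\Gamma'$. So $z=0$. Then $u^-eu=e$, which gives $u^-=u=1$. This proves the claim, and it follows that the graded morphism $\Psi$ is finite.

Since $Y$ is normal and contains the big cell of $G$, the variety $X_V$ is a normal compactification of $G$ exactly when $\Psi$ is a closed immersion. By the graded Nakayama lemma, this means that $d\Psi_o$ is injective. Now $d\Psi_o(a,\zeta,b)=ae+\zeta+eb$. The three terms lie in $\Hom(V_\lambda,V')$, $\End(V')$ and $\Hom(V',V_\lambda)$ respectively, so injectivity amounts to a) and b).
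\end{proof}

\section{Weyl modules in tensor products.}

\begin{dfn}
Let $\nu\leq\mu_1+\mu_2$ be dominant weights. We write $\nu\prec(\mu_1,\mu_2)$ if $\Wm(\nu)$ embeds in $N_1\otimes N_2$ for some tilting modules $N_i$ with all weights $\leq\mu_i$. The pair $(\mu_1,\mu_2)$ is \emph{full} if this holds for every dominant $\nu\leq\mu_1+\mu_2$. A weight $\omega$ is \emph{universal} if $(\omega,\mu)$ is full for every dominant $\mu$.
\end{dfn}

A reductive group is centrally isogenous to the product of a torus and of simply connected simple groups. The relation $\prec$ holds as soon as it holds on each simple factor. We use four rules, where $w_M$ denotes the longest element of the Weyl group $W_M$.
\begin{itemize}
\item[(R1)] We have $\mu_1+\mu_2\prec(\mu_1,\mu_2)$. If $\nu\prec(\mu_1,\mu_2)$, then $\nu+\kappa\prec(\mu_1,\mu_2+\kappa)$ for dominant $\kappa$. The relation persists if the $\mu_i$ are increased.
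\item[(R2)] If $(\mu_1,\mu_2)$ is full and $\omega$ is universal, then $(\mu_1+\omega,\mu_2)$ is full. In particular sums of universal weights are universal.
\item[(R3)] If $\Wm(\nu)$ is simple and $\chi(\nu)$ occurs in $\chi(\mu_1)\chi(\mu_2)$, then $\nu\prec(\mu_1,\mu_2)$.
\item[(R4)] Suppose that $\mu_1$ is minuscule on $M$, that $\nu=w_M\mu_1+\mu_2$ is dominant and orthogonal to $M$, and that $p\nmid|W_M\mu_1|$. Then $\Tm(\nu)$ is a summand of $\Tm(\mu_1)\otimes\Tm(\mu_2)$.
\end{itemize}
Rules (R1) and (R3) follow from (F1), and (R2) from Lemma~\ref{lem:embed}. For (R4), truncate to $M$. The tensor product becomes $\End(\Tm_M(\mu_1))\otimes\nu$, and the trace splits off the character $\nu$.

In the simply laced case, give the roots square length $2$ and put $q(\nu)=|\nu+\rho|^2$. By the linkage principle, $V(\nu')$ occurs in $\Wm(\nu)$ only if $p$ divides $q(\nu)-q(\nu')$.

In the classical types put $\epsilon^j=\epsilon_1+\dots+\epsilon_j$ and let $E$ be the natural module. For $p\neq2$, the module $\bigwedge^jE=\Wm(\epsilon^j)$ is simple in type $\mathsf B_m$ for $j\leq m$ and in type $\mathsf D_m$ for $j<m$ \cite[II.8.21]{Ja}. In type $\mathsf C_m$ the module $\bigwedge^jE$ is tilting for all $p$ \cite[4.9]{AJ}.

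\begin{prop}\label{prop:universal}
The following weights are universal:
\begin{itemize}
\item[a)] $\omega_t$ and $\omega_{m-t}$ in type $\mathsf A_{m-1}$, if $t<p$;
\item[b)] $\omega_1$ in type $\mathsf C_m$, and also in types $\mathsf B_m$ and $\mathsf D_m$ if $p\neq2$;
\item[c)] $\omega_3$ in type $\mathsf B_3$;
\item[d)] the half-spin weights in type $\mathsf D_m$, if $m\leq7$ and $p\geq5$;
\item[e)] $\omega_1$ and $\omega_6$ in type $\mathsf E_6$ if $p\geq5$, and $\omega_7$ in type $\mathsf E_7$ if $p\geq7$.
\end{itemize}
\end{prop}

\begin{proof}
We begin with a reduction modelled on the low triples of Chiriv\`\i\ and Maffei \cite{CM}. Let $\omega=\omega_\beta$ be minuscule and let $\nu\leq\omega+\mu$ be dominant. Let $M$ be the component containing $\beta$ of the set of simple roots orthogonal to $\nu$, with $M=\varnothing$ if $\beta$ is not orthogonal to $\nu$.

One passes from $\nu-\omega$ to $\nu-w_M\omega$ by steps $y\mapsto y+\delta$, with $\delta$ simple and $\langle y,\delta^\vee\rangle=-1$. If $y\leq\mu$, then $\delta$ occurs in $\mu-y$, because $\langle\mu-y,\delta^\vee\rangle>0$. So $y+\delta\leq\mu$, and we get $\nu-w_M\omega\leq\mu$.

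If $M=\varnothing$ we conclude by (R1). Otherwise $w_M\omega=\nu_M-\mu_M$, where $\mu_M$ is the fundamental weight of $-w_M\beta$ and $\nu_M$ is the sum of the fundamental weights of the neighbours of $M$. Since $\nu-\nu_M$ is dominant, by (R1) it is enough to show that
$$\nu_M\prec(\omega,\mu_M).$$
This holds if $p$ does not divide $d_M=|W_M\omega|$, by (R4). It also holds if $\Wm(\nu_M)$ is simple, by (F4) and (R3).

a) By symmetry take $\omega=\omega_t$. Here $\mu_M=\omega_{t'}$ and $\nu_M=\omega_c+\omega_d$, with $c+d=t+t'$, $c<s=\min(t,t')$ and $\omega_0=\omega_m=0$. As $\Wm(\nu_M)\subset\bigwedge^cE\otimes\bigwedge^dE$, it suffices to show that the natural map
$$\textstyle\bigwedge^iE\otimes\bigwedge^jE\longrightarrow\bigwedge^{i+1}E\otimes\bigwedge^{j-1}E$$
is injective for $i<j$ and $i+1<p$. On a weight space, this map is the operator $\mathbf e$ sending a $k$-subset of a fixed $n$-set to the sum of the $(k+1)$-subsets containing it, where $k\leq i$ and $n\geq2k+1$. Restricting to subsets of the $n$-set, we may assume $n=2k+1$. If $\mathbf ev=0$ and $\mathbf f$ is the transpose of $\mathbf e$, the $\mathfrak{sl}_2$ relations give $0=\mathbf e^{k+1}\mathbf f^{k+1}v=\pm((k+1)!)^2v$. So $v=0$.

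b) In type $\mathsf D_m$ the weight $\nu_M$ is zero, a half-spin weight, or $\epsilon^j$ with $j<m$. So $\Wm(\nu_M)$ is simple. In type $\mathsf C_m$ either $\nu_M=0$ or $(\nu_M,\mu_M)=(\epsilon^j,\epsilon^{j-1})$, and we use
$$\textstyle\Wm(\epsilon^j)\subset\bigwedge^jE\subset E\otimes\bigwedge^{j-1}E.$$
In type $\mathsf B_m$, let $\nu\leq\omega_1+\mu$. If $\nu\in\{0,\omega_m\}$, then $\nu\leq\mu$ and we take $N_1$ trivial. Otherwise let $j$ be the number of coordinates of $\nu$ equal to the first one. Then $\nu-\epsilon^j$ is dominant, and the argument above gives $\nu-\epsilon_j\leq\mu$. The same inclusion and (R1) conclude.

c) Here $\mu_M=\omega_3$ and $\nu_M\in\{\omega_2,\omega_1,0\}$. The Lie algebra $\Wm(\omega_2)$ of $\mathrm{Spin}(7)$ acts faithfully on the self-dual module $V(\omega_3)$. The quadratic space $\Wm(\omega_1)$ embeds in $\End(V(\omega_3))$ by Clifford multiplication.

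d) Take $\omega=\omega_m$. If $\alpha_{m-1}\in M$, then $d_M$ is a power of $2$. Otherwise $d_M\leq m$, so only $d_M=p$ matters. If $m=p$, then $\nu_M$ is minuscule. The other cases have $p=5$, and $\nu_M=\omega_1+\omega_5$ in $\mathsf D_6$ or $\nu_M=\omega_2+\omega_6$ in $\mathsf D_7$. The differences $q(\nu_M)-q(\nu')$ for dominant $\nu'<\nu_M$ are $12$ in the first case and $12,26$ in the second. So $\Wm(\nu_M)$ is simple.

e) In $\mathsf E_7$ the values of $d_M$ are $2,3,4,5,6,6,7,12,56$. Only $p=7$ and $\nu_M\in\{\omega_2,0\}$ matter. The only dominant weight below $\omega_2$ is $\omega_7$, and $q(\omega_2)-q(\omega_7)=24$.

In $\mathsf E_6$ take $\omega=\omega_1$. The values of $d_M$ are $2,3,4,5,5,6,10,27$. Only $p=5$ and $\nu_M\in\{\omega_6,\,\omega_5,\,\omega_2+\omega_6\}$ matter. The first weight is minuscule, and $\Wm(\omega_5)$ is simple because $q(\omega_5)-q(\omega_1)=16$.

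It remains to treat $\nu_M=\omega_2+\omega_6$, where $\mu_M=\omega_5$. The dominant weights below $\nu_M$ are $\omega_3$ and $\omega_6$, and $q(\nu_M)-q(\omega_6)=26$. So a nonzero map $f:\Wm(\nu_M)\to V(\omega_1)\otimes V(\omega_5)$ is injective as soon as it is injective on the weight space of $\omega_3$. This space lies in the truncation $\Wm_{M'}(\nu_M)$, where $M'=\{\alpha_2,\alpha_4,\alpha_5,\alpha_6\}$.

Since $\alpha_1\notin M'$, the projection of $V(\omega_1)$ onto its highest weight line $\Bbbk v$ is equivariant for the Levi subgroup of $M'$. Composing $f$ with it sends the highest weight vector to some $v\otimes w$. We have $w\neq0$, because $V(\omega_1)^*$ is generated by its lowest weight vector under the Borel subgroup. The weight $\nu_M-\omega_1$ of $w$ is $M'$-dominant and conjugate to $\omega_5$. It is therefore maximal, for the order of $M'$, among the weights of the tilting module $V(\omega_5)$. So $w$ generates a Weyl module for $M'$, and $f$ is injective on $\Wm_{M'}(\nu_M)$.
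\end{proof}

\begin{lem}\label{lem:pairs}
The following pairs are full:
\begin{itemize}
\item[a)] $(\omega_3,n\omega_3)$ in type $\mathsf C_3$, if $p\neq2$;
\item[b)] any pair of half-spin weights in type $\mathsf D_m$, and $(\omega_2,\omega_2)$ in type $\mathsf D_4$, if $p\neq2$;
\item[c)] $(\omega_1+\omega_2,\omega_2)$ in type $\mathsf A_3$, if $p=2$.
\end{itemize}
\end{lem}

\begin{proof}
a) The dominant weights $\nu\leq(n+1)\omega_3$ are the weights $a\omega_1+b\omega_2+c\omega_3$ with $a+b+c+d=n+1$, $d\geq0$ and $b+d$ even. Put $N=\Tm(\omega_1)\oplus\Tm(\omega_3)$. The modules $\Wm(0)$ and $\Wm(\omega_2)$ embed in $E\otimes E\subset N^{\otimes2}$. The module $\Wm(2\omega_2)$ embeds in $N^{\otimes 2}$ by (R4) with $M=\{\alpha_3\}$. Hence $\Wm(\nu)\subset N^{\otimes(n+1)}$.

b) Below a sum of two half-spin weights lie only weights $\epsilon^j$ with $j<m$, and (R3) applies to them. Below $2\omega_2$ in $\mathsf D_4$, the weight $2\omega_2-\alpha_2$ is given by (R4). The weights $\omega_2$ and $0$ are $\leq\omega_2$, so we may take $N_1$ trivial. The weights $2\omega_1,2\omega_3,2\omega_4$ are given by (R3), the relevant differences of $q$ being $4$ and $16$.

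c) The weights $\omega_1+2\omega_2$, $\omega_2+\omega_3$ and $\omega_1$ are given by (R1), so only $2\omega_1+\omega_3$ remains. The map $E\otimes\mathfrak{sl}_4\to E\otimes\End(\bigwedge^2E)$ has kernel $E\otimes\mathrm{Id}$. The evaluation $E\otimes\mathfrak{sl}_4\to E$ is injective on this kernel and vanishes on the submodule $\Wm(2\omega_1+\omega_3)$. So that submodule embeds.
\end{proof}

The next proposition accounts for the forbidden primes of the second kind.

\begin{prop}\label{prop:fail}
In each of the following cases $\Hom(\Wm(\nu),V^{\otimes n})$ is one-dimensional, and its generator is not injective:
\begin{itemize}
\item[a)] $p=3$, $n=2$, $V=V(\omega_3)$ in type $\mathsf A_5$, and $\nu$ is the highest root;
\item[b)] $n=p$, $\nu$ is the highest weight of $\bigwedge^pV$, and one of the following holds:
\begin{itemize}
\item[--] $p=2$ and $V$ is the natural module of $\mathsf D_m$, $m\geq3$;
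\item[--] $p=3$ and $V$ is a half-spin module of $\mathsf D_5$ or a minuscule module of $\mathsf E_6$ or $\mathsf E_7$;
\item[--] $p=5$ and $V$ is the minuscule module of $\mathsf E_7$.
\end{itemize}
\end{itemize}
\end{prop}

\begin{proof}
a) The adjoint character occurs once in $V\otimes V\simeq\End(V)$. The map is the action of $\mathfrak{sl}_6$ on $\bigwedge^3\Bbbk^6$, under which the identity matrix acts as $3=0$.

b) Let $J$ be the chain of $p-1$ simple roots starting at the vertex that defines $V$. Truncation to $J$ turns $V$ into $\Bbbk^p$ and $\nu$ into the determinant. So the space of maps is one-dimensional, and its generator factors through $\bigwedge^pV\subset V^{\otimes p}$.

Suppose that it is injective. The module $\bigwedge^pV$ has a nondegenerate contravariant form, and the radical of $\Wm(\nu)$ lies in $\Wm(\nu)^\perp$. The character of $\Wm(\nu)^\perp$ is $\ch\bigwedge^pV-\chi(\nu)$. This is zero in types $\mathsf D$ and $\mathsf E_6$, and equals $\ch\bigwedge^{p-2}V$ in type $\mathsf E_7$. Indeed $\dim\Wm(\nu)$ is $\binom{2m}2$, $\binom{16}3$, $\binom{27}3$, $\binom{56}3-56$ and $\binom{56}5-\binom{56}3$ in the respective cases.

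For $p=2$ we have a contradiction, because the Lie algebra $\Wm(\nu)$ of $\mathrm{Spin}(2m)$ has nonzero centre.

For $p>2$ we use the Jantzen sum formula \cite[II.8.19]{Ja}. It says that
$$
\textstyle\sum v_p(kp)\,\chi(\nu-r\gamma),\qquad\text{summed over }\gamma>0\text{ and }k,r>0\text{ with }\langle\nu+\rho,\gamma^\vee\rangle=kp+r,
$$
is a sum of characters of submodules of the radical. Each term satisfies $q(\nu)-q(\nu-r\gamma)=2pkr$, so terms with different values of $kr$ cannot cancel.

Represent a weight of $\mathsf E_l$, where $\mathsf E_5=\mathsf D_5$, by a vector $(x_1,\dots,x_l;s)$. Its pairings with the positive coroots are the numbers $x_i-x_j$ for $i<j$ and $\sum_{i\in A}x_i-\frac{|A|}3s$ for $|A|\in\{3,6\}$. Subtracting the root attached to $A$ lowers each $x_i$, $i\in A$, by $1$ and lowers $s$ by $|A|/3$. For the indicated value of $kr$, the table lists all the regular weights $\nu+\rho-r\gamma$. There are at most eight roots $\gamma$ to inspect in each row.
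$$
\begin{array}{c|c|c|c|l}
 &p&\nu+\rho&kr&\text{regular weights }\nu+\rho-r\gamma\\ \hline
\mathsf D_5&3&(5,4,3,1,0;2)&3&(4,3,2,1,0;1)\\
\mathsf E_6&3&(6,5,4,2,1,0;2)&4&(5,4,3,2,1,0;1),\ (2,5,4,-2,-3,0;-2)\\
\mathsf E_7&3&(7,6,5,3,2,1,0;2)&5&(6,5,4,3,2,1,0;1),\ (2,6,5,3,-3,-4,0;-3)\\
\mathsf E_7&5&(7,6,5,4,3,1,0;2)&4&(6,5,4,3,2,1,-1;0),\ (3,6,5,4,-1,-3,0;-2)
\end{array}
$$
The first entry in each row is $\mu+\rho$ with $\mu$ dominant: $\mu$ is a half-spin weight, $\omega_2$, $\omega_2$ and $\omega_1+\omega_2$ respectively. The second entries are negative on $6$, $8$ and $6$ positive coroots, so they contribute with sign $+$. Hence $\chi(\mu)$ has a positive coefficient in the sum.

In the first two rows this shows that the radical is nonzero. In the last two it shows that the radical has a weight that is not $\leq\omega_7$, respectively not $\leq\omega_5$. These are the highest weights of $V$ and of $\bigwedge^3V$, so all four cases are contradictory. (The reducibility of the three Weyl modules with $p=3$ is known; see \cite{Lu}.)
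\end{proof}

\section{Normality.}

We first deal with condition a) of Proposition~\ref{prop:tangent}. For $\alpha\in I$, let $\mathfrak u_\alpha\subset\mathfrak u^-$ be the sum of the root spaces with weights $\leq_L-\alpha$. It is an $L$-module of character $\chi_L(-\alpha)$.

The restriction $-\alpha|_K$ to an adjacent component $K$ is minuscule, unless $K\cup\{\alpha\}$ is not simply laced and $\alpha$ is long. In that case it is one of
$$
(\mathsf B_m,\omega_1),\qquad(\mathsf A_m,2\omega_1),\qquad(\mathsf C_3,\omega_3),\qquad(\mathsf A_1,3\omega_1).
$$
The corresponding Weyl modules are reducible exactly for $p=2,2,2,3$, and the smaller dominant weights are minuscule or zero. Consequently:
\begin{equation}\label{eq:degone}
\text{if $p$ is not forbidden of the first kind, $\Wm_L(\nu)$ is simple for all dominant $\nu\leq_L-\alpha$.}
\end{equation}

\begin{lem}\label{lem:orbit}
Let $V$ be admissible.
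\begin{itemize}
\item[a)] Suppose that $p$ is not forbidden of the first kind. Then condition a) of Proposition~\ref{prop:tangent} holds if and only if $f_\alpha e\neq0$ and $e\,e_\alpha\neq0$ for all $\alpha\in I$.
\item[b)] For $V=V_\Pi$, condition a) of Proposition~\ref{prop:tangent} holds if and only if ii) holds and $p$ is not forbidden of the first kind.
\end{itemize}
\end{lem}

\begin{proof}
a) By duality it suffices to consider $\mathfrak u^-$. Let $\mathfrak n$ be the kernel of $a\mapsto ae$. Then $\mathfrak p\oplus\mathfrak n$ is the stabilizer of $[e]$ in $\mathfrak g$ for left multiplication, so it is $P$-stable. Suppose $\mathfrak n\neq0$, and take $f_\gamma\in\mathfrak n$ with $\gamma$ of minimal height.

Assume that $\deg(-\gamma)\geq2$, and choose a simple root $\beta$ with $\langle\gamma,\beta^\vee\rangle>0$. If $\gamma+\beta$ is not a root, then $[e_\beta,f_\gamma]=\pm f_{\gamma-\beta}$ lies in $\mathfrak n$, against minimality. Otherwise we are in type $\mathsf G_2$, with $\beta=\alpha_1$ and $\gamma=2\alpha_1+\alpha_2$. Then $\mathfrak p\oplus\mathfrak n$ contains $2f_{\alpha_1+\alpha_2}$ and $3f_{\alpha_2}$. Minimality forces $p=2$ and $\alpha_2\notin I$, which is forbidden.

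So $f_\gamma\in\mathfrak u_\alpha$ for some $\alpha\in I$. This module is simple by \eqref{eq:degone}, hence $f_\alpha\in\mathfrak n$. The converse is clear.

b) Let $v\in V(\lambda)$ be a highest weight vector. Then $f_\alpha v\neq0$ exactly when $p\nmid\langle\lambda,\alpha^\vee\rangle$. As $V(\lambda)$ is self-dual, sufficiency follows from a).

For necessity, consider the part of $V(\lambda)$ with weights $\leq_L\lambda-\alpha$. It is self-dual and generated over $L$ by $f_\alpha v$, so it is simple or zero. If $\mathfrak u_\alpha$ injects into it, then ii) holds at $\alpha$ and $\Wm_L(-\alpha)$ is simple. This excludes the first two rows of the table.

In the third row, $\lambda$ is a multiple of $\omega_1$ on the factor $\mathsf G_2$, and $0$ is not a weight of $V(\omega_1)$ in characteristic $2$. By Steinberg's tensor product theorem, $f_{2\alpha_1+\alpha_2}v=0$.
\end{proof}

The next two propositions are the main step. They compare $\m^2$ with $\Bbbk[L]_{\Gamma''}$.

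\begin{prop}\label{prop:square}
If conditions iii) and iv) of Theorem 1 hold, then $\m^2=\Bbbk[L]_{\Gamma''}$.
\end{prop}

\begin{proof}
By iii) and \eqref{eq:degone}, $\Wm_L(h)$ is simple for every $h\in\Hb$. Let $\nu\in\Gamma''$ be $L$-dominant. By Lemma~\ref{lem:embed}, it suffices to find $L$-dominant $\mu_1,\mu_2\in\Gamma'$ with $\nu\prec(\mu_1,\mu_2)$. This relation can be checked on each component $K$ of $\Delta\smallsetminus I$.

Call $y\in\Gamma$ \emph{reduced} if $y\notin\Gamma+(\Gamma'\cap\mathbb Z\Delta)$. By \eqref{eq:rootlattice}, an $L$-dominant $y\in\Gamma$ is not reduced exactly when $y\leq_L-\alpha+\mu$ for some $\alpha\in I$ and some $L$-dominant $\mu\in\Gamma$. So the non-reduced elements form a saturated set.

\emph{Suppose first that $\nu$ is not reduced}, say $\nu\leq_L-\alpha+\mu$. If $\mu=0$, we conclude by \eqref{eq:degone}, (F4) and (R3). Let $\mu\neq0$. Since $p$ is not forbidden, Proposition~\ref{prop:universal} and (R2) show that $-\alpha|_K$ is universal for every $K$, with the possible exception of $K=\mathsf C_3\subset\mathsf F_4$. In that case we may increase $\mu$ so that its $\mathsf F_4$-component is a multiple of $-\alpha$, and then apply Lemma~\ref{lem:pairs} a). In all cases $\nu\prec(-\alpha,\mu)$.

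\emph{Suppose from now on that $\nu$ is reduced.} Choose an $L$-dominant $\bar\nu\geq_L\nu$ that is maximal in $\Gamma''$ for $\leq_L$. Then $\bar\nu=\mu_1+\mu_2$, where the $\mu_i\in\Gamma'$ are $L$-dominant and maximal in $\Gamma$ for $\leq_L$. The weights $\bar\nu,\mu_1,\mu_2$ are reduced. Moreover:
\begin{equation}\label{eq:above}
\text{every $L$-dominant $\nu'\in\Gamma$ with $\nu'>_L\bar\nu$ lies in $\Hb$, so $\Wm_L(\nu')$ is simple.}
\end{equation}

Fix $K$, and let $\Delta'$ be the component of $\Delta$ containing it. We show that $\nu\prec(\mu_1,\mu_2)$ on $K$. We may assume that neither $\mu_i|_K$ is universal; in particular both are nonzero. If the $\Delta'$-component of a reduced element lies in $\mathbb Z\Delta'$, it is zero. So $\mu_1$, $\mu_2$ and $\mu_1+\mu_2$ all have nontrivial class in the fundamental group of $\Delta'$. Therefore $\Delta'$ is of type $\mathsf A$, $\mathsf D$ or $\mathsf E_6$.

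Adding roots of $K$ to an element $y\in\Gamma$ affects only one of the conditions defining $\Gamma$. It is the \emph{$K$-condition}: $c_\beta(wy)\geq0$ for all $\beta\in K$ and $w\in W_K$. Below, fundamental weights are those of $K$, and $x^+=\max(x,0)$.

\emph{Case 1: $K=\{\beta_1,\dots,\beta_{m-1}\}$ is of type $\mathsf A$, and only its ends are adjacent to $I$.} By Proposition~\ref{prop:universal} a) we have $m\geq4$. For a weight $y$ put $c_i=c_{\beta_i}(y)$. Let $c_0$, resp.\ $c_m$, be the sum of the $c_\alpha(y)$ over the $\alpha\in I$ adjacent to $\beta_1$, resp.\ $\beta_{m-1}$. Set $x_i=c_{i-1}-c_i$. Then $\langle y,\beta_i^\vee\rangle=x_i-x_{i+1}$, and $W_K$ permutes the $x_i$. The $K$-condition reads
$$\textstyle\sum x_i^+\leq c_0,\qquad\text{or equivalently}\qquad\sum(-x_i)^+\leq c_m.$$

A maximal dominant element has $x_2<1$ and $x_{m-1}>-1$, since otherwise we could add $\beta_1$ or $\beta_{m-1}$ to it. As $\mu_i|_K$ is not universal, we get
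$$\mu_i|_K=a_i\omega_1+\omega_{k_i}+b_i\omega_{m-1},\qquad p\leq k_i\leq m-p,$$
and the coordinates $x_2,\dots,x_{k_i}$ of $\mu_i$ have a common value $\theta_i\in(0,1)$. Reversing $K$ replaces $\theta_i$ by $1-\theta_i$. So we may assume $\theta_1+\theta_2\geq1$, and also $k_1\leq k_2$.

In $\bar\nu$, lower each of $x_2,\dots,x_{k_1}$ by $1$ and raise $x_1$ by $k_1-1$. This preserves the $K$-condition and gives $\nu'>_L\bar\nu$ with
$$\nu'|_K=a\omega_1+\omega_{k_2}+(b_1+b_2)\omega_{m-1},\qquad a=a_1+a_2+k_1\geq p.$$
By \eqref{eq:above} and (F2), all truncations of $\Wm_L(\nu')$ are simple. The module $\Wm(a\omega_1)$ of $\mathrm{SL}(3)$ is reducible for $a\geq p$. Hence $k_2=2$, and so $k_1=p=2$. Truncating to $\beta_1$ shows that $a=2t+1$ is odd, with $t\geq1$.

If $m\geq5$, truncate to $\{\beta_1,\beta_2,\beta_3\}$. By Weyl's formula and Steinberg's theorem,
$$\dim\Wm(a\omega_1+\omega_2)=2(t+1)(t+2)(2t+5)>20\tbinom{t+3}3\geq\dim V(a\omega_1+\omega_2),$$
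a contradiction. So $m=4$, and $a_1+a_2\geq1$. The pair $(\mu_1|_K,\mu_2|_K)$ is then full by Lemma~\ref{lem:pairs} c) and (R2).

In the remaining cases $K$ contains the branch vertex, and $p\neq2$ by iv).

\emph{Case 2: $\Delta'=\mathsf D_r$ and $K=\{\alpha_{r-m+1},\dots,\alpha_r\}$ with $m\geq3$.} Let $x_1,\dots,x_m$ be the last $m$ standard coordinates of $y$. The $K$-condition is $\sum|x_i|\leq c_{\alpha_{r-m}}(y)$. A maximal dominant element has $x_2<1$, since otherwise we could add $\alpha_{r-m+1}$. So each $\mu_i|_K$ is a multiple of $\omega_1$ plus a half-spin weight. The pair is full by Lemma~\ref{lem:pairs} b) and (R2).

\emph{Case 3: $\Delta'=\mathsf D_r$, $\alpha_r\in I$ and $K=\{\beta_1,\dots,\beta_{m-1}\}$, with $\beta_i=\alpha_{r-i}$ and $m\geq4$.} Up to symmetry this is the last case in type $\mathsf D$. Let $x_i$ be the $(r+1-i)$-th standard coordinate of $-y$, and put $\Sigma=2c_{\alpha_r}(y)$. The $x_i$ are all integers or all half-integers, and $\Sigma$ is the sum of all $r$ coordinates of $-y$. We have $\langle y,\beta_i^\vee\rangle=x_i-x_{i+1}$, and the $K$-condition is
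$$\textstyle\sum_{i\leq m}x_i^+\leq\Sigma,\qquad 2\max_{i\leq m}x_i\leq\Sigma.$$

Let $y$ be dominant and reduced with $x_2\geq1$. Adding $\alpha_r$ lowers $x_1$ and $x_2$ by $1$ and $\Sigma$ by $2$, and the result must leave $\Gamma$. So $2x_3>\Sigma-2\geq2x_1-2$. Thus $x_1=x_2=x_3=\xi$ with $3\xi\leq\Sigma<2\xi+2$. This gives $\xi\in\{1,\frac32\}$ and $\Sigma=3\xi$.

By maximality each $\mu_i$ has $x_{m-1}>-1$. Since $\mu_i|_K$ is not universal and $p\geq3$, it also has $x_3>x_{m-2}$, and hence $x_3\geq\frac12$. So the previous paragraph applies to $\bar\nu$. It follows that each $\mu_i$ has $x_1=x_2=x_3\leq1$ and $x_4\leq0$, that is,
$$\mu_i|_K=\omega_3+b_i\omega_{m-1}.$$

The weight $\bar\nu-\beta_3$ is dominant, with $x_2\geq1$ and $x_3<x_1$, so it is not reduced. As $\nu$ is reduced, $\beta_3$ does not occur in $\bar\nu-\nu$. Therefore $\nu|_K-2\omega_3$ is dominant and $\leq(b_1+b_2)\omega_{m-1}$. We conclude by the universality of $\omega_{m-1}$ and (R1).

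\emph{Case 4: $\Delta'=\mathsf E_6$, and $K$ is not as in Case 1.} If $K$ is of type $\mathsf A$, then all its weights are universal, because $p\geq3$, and $p\geq5$ when $K=\mathsf A_5$. So $K$ is of type $\mathsf D_4$ or $\mathsf D_5$.

Let $\mu$ be one of the $\mu_i$. Using the numbering of $\mathsf E_6$, put $c_j=c_{\alpha_j}(\mu)$ and $a_j=\langle\mu,\alpha_j^\vee\rangle$. The numbers $c_2$ and $c_4$ are integers. By maximality, if $\varnothing\neq A\subset K$ and $\mu+\sum_{\beta\in A}\beta$ is $L$-dominant, then $c_j<1$ for some $\alpha_j\in A$.

Let $K=\mathsf D_4$. Its three extremal fundamental weights are universal, by Proposition~\ref{prop:universal} b) and triality. So $a_4>0$. Then $c_2,c_3,c_5<1$, whence $c_2=0$ and $a_4=c_3+c_5-2c_4<2$. Thus $a_4=1$, and the pair is full by Lemma~\ref{lem:pairs} b) and (R2).

Let $K=\mathsf D_5$, say $K=\{\alpha_2,\dots,\alpha_6\}$; then $p\geq5$. We have
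$$c_4=3c_6+2a_6+a_5=2c_2+a_2,\qquad c_3=a_4+(c_2+a_2)+(c_6+a_6+a_5).$$
If $a_4>0$, then $c_3\geq1$, and $A=\{\alpha_3\}$ gives a contradiction. If $a_5>0$, then $c_3,c_4\geq1$. We then get a contradiction from $A=\{\alpha_3,\alpha_4\}$ when $a_2>0$, and from $A=\{\alpha_2,\alpha_3,\alpha_4\}$ when $a_2=0$. So $a_4=a_5=0$, and $\mu|_K$ is universal by Proposition~\ref{prop:universal} b) and d). Hence this case does not occur.
\end{proof}

\begin{prop}\label{prop:gap}
Suppose that $(K,\alpha)$ makes $p$ forbidden of the second kind. Then for some $n\geq2$ we have $\Bbbk[L]_\pi\not\subset\m^2$, where $\pi$ is the set of $L$-dominant weights $\leq_L-n\alpha$.
\end{prop}

\begin{proof}
The module $\mathfrak u_\alpha$ is minuscule. Its truncation to a suitable $K_0\subset K$ is one of the modules $V$ of Proposition~\ref{prop:fail}. For $p=2$, take $K_0\cup\{\alpha\}$ to be the smallest subdiagram of type $\mathsf D$ containing $\alpha$ and the three neighbours of the branch vertex. For $p=3$ and $K$ of type $\mathsf A$ or $\mathsf D$, take $K_0\cup\{\alpha\}$ of type $\mathsf E_6$. Otherwise take $K_0=K$.

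Let $n$ be as in that proposition. Lift its weight $\nu$ to $\nu=-n\alpha-\delta\in\pi$, where $\delta\in\mathbb NK_0$ has support $J$. In case a), $J$ consists of the three middle vertices of $\mathsf A_5$. In case b) it is the chain used in the proof.

The ring $R$ is graded by $\X/\mathbb Z(\Delta\smallsetminus I)$. The component of $\m$ in the class of $-n\alpha$ is $\Bbbk[L]_\pi$. The component of $\m^2$ is $\cf(N)$, where
$$\textstyle N=\bigoplus\Tm_L(\mu_1)\otimes\Tm_L(\mu_2),\qquad\mu_1,\mu_2\in\Gamma'\text{ dominant},\quad\mu_1+\mu_2\in\pi .$$
Note that every indecomposable summand of $\mathfrak u_\alpha^{\otimes n}$ is a summand of $N$.

We check the hypotheses of Lemma~\ref{lem:obstruction}. We first show that $\Tm_L(\mu)$ is a summand of $\mathfrak u_\alpha^{\otimes k}$ whenever $1\leq k\leq n$ and $\mu\in-k\alpha-\mathbb NJ$ is dominant, provided that $\mu>_L\nu$ if $k=n$.

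In case a) the weights concerned are $-\alpha$, $-2\alpha$ and $-2\alpha-\beta$, with $\beta$ the branch vertex, and the last one is given by (R4). In case b) we truncate to $J$. The tilting summands of $(\Bbbk^p)^{\otimes k}$ are indexed by the $p$-regular partitions of $k$ \cite{Er}. For $k\leq p$ the only partition missing is $(1^p)$, which corresponds to $\nu$. In particular the first hypothesis of the lemma holds.

Now suppose that $\Wm_L(\nu)$ maps nontrivially to a summand $\Tm_L(\mu_1)\otimes\Tm_L(\mu_2)$ of $N$. Then $\nu\leq_L\mu_1+\mu_2$, so each $\mu_i$ lies in $\mathbb Q(J\cup\{\alpha\})$. Every end of the tree $J\cup\{\alpha\}$ other than $\alpha$ has a neighbour outside the tree. Pairing $\mu_i$ with the coroots of these neighbours, and then with those of $J$ moving towards $\alpha$, shows that all coefficients of $\mu_i$ are integers.

Hence $\mu_i\in-n_i\alpha-\mathbb NJ$ with $n_i\geq1$ and $n_1+n_2=n$. So $\Tm_L(\mu_1)\otimes\Tm_L(\mu_2)$ is a summand of $\mathfrak u_\alpha^{\otimes n}$. By Proposition~\ref{prop:fail} and truncation to $K_0$, all maps $\Wm_L(\nu)\to\mathfrak u_\alpha^{\otimes n}$ kill a common nonzero vector. Lemma~\ref{lem:obstruction} now applies.
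\end{proof}

\begin{teo}\label{teo:normal}
Let $\Pi$ be simple with maximal element $\lambda$. Then $X_\Pi$ is a normal compactification of $G$ if and only if conditions i)--iv) of Theorem 1 hold.
\end{teo}

\begin{proof}
We apply Proposition~\ref{prop:tangent} to $V=V_\Pi$. By Lemma~\ref{lem:orbit} b), we may assume that ii) holds and that $p$ is not forbidden of the first kind. It remains to analyse the condition $\cf(V')+\m^2=\m$.

For $\mu\in\Pi$, decompose the twist of $V(\mu)$ by $-\lambda$ into $L$-modules $N_{\mu,d}$, $d\geq0$, where $N_{\mu,d}$ collects the weights of degree $\deg(\mu-\lambda)+d$. By (F2) and the proof of Lemma~\ref{lem:orbit},
$$\textstyle N_{\mu,0}=V_L(\mu-\lambda),\qquad N_{\lambda,1}=\bigoplus_{\alpha\in I}V_L(-\alpha).$$
In general $N_{\mu,d}$ is a quotient of $\mathrm{Dist}(U^-)_d\otimes N_{\mu,0}$, and for $d>0$ the first factor has weights in $\Gamma'$. So $\cf(N_{\mu,d})\subset\m^2$ if $\mu\neq\lambda$ and $d>0$. For $d\geq2$, the weights of $N_{\lambda,d}$ lie in $\Gamma''$ by \eqref{eq:rootlattice}.

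If $h\in\Gamma''$ is dominant, then by (F4) the module $V_L(h)$ is a composition factor of a tensor product of two modules with weights in $\Gamma'$. So $\cf(V_L(h))\subset\m^2$. Altogether, with $\Hb_0=\Hb\cap\big((\Pi-\lambda)\cup(-I)\big)$,
\begin{equation}\label{eq:cf}
\cf(V')+\m^2=\m^2+\sum_{h\in\Hb_0}\cf(V_L(h))+\sum_{d\geq2}\cf(N_{\lambda,d}).
\end{equation}

Assume i), iii) and iv). Then $\Hb_0=\Hb$, and $\Tm_L(h)=V_L(h)$ for all $h\in\Hb$. By Proposition~\ref{prop:square} and Lemma~\ref{lem:embed}, the right-hand side of \eqref{eq:cf} is $\m$.

Conversely, assume that it is $\m$. Then the spaces $\cf(V_L(h))$, $h\in\Hb_0$, span $\m/\Bbbk[L]_{\Gamma''}$. By \eqref{eq:dim},
$$\textstyle\sum_{h\in\Hb_0}(\dim V_L(h))^2\geq\sum_{h\in\Hb}(\dim\Wm_L(h))^2 .$$
This gives i) and iii).

Finally, suppose that $p$ is forbidden of the second kind, and take $\alpha$, $n$ and $\pi$ as in Proposition~\ref{prop:gap}. No element of $\Hb$ lies in $\pi$. So \eqref{eq:cf} contradicts that proposition once we show that the part of $N_{\lambda,n}$ with weights $\leq_L-n\alpha$ has its coefficients in $\m^2$.

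Only the simple factor containing $\alpha$ contributes to this part, and that factor is simply laced. By Steinberg's theorem, its simple module is a tensor product of Frobenius twists of modules $V(\lambda_j)$, with $\lambda_j$ restricted and supported in $I$. By Curtis' theorem, $V(\lambda_j)$ is generated by its highest weight vector under $\mathfrak u^-$. In the simply laced case $\mathfrak u^-$ is generated by its part of degree one. So the part of $V(\lambda_j)$ with weights $\leq_L\lambda_j-d\alpha$ is a quotient of $\mathfrak u_\alpha^{\otimes d}\otimes\lambda_j$.

A Frobenius twist raises matrix coefficients to the $p$-th power. Hence the coefficients in question lie in $\cf(\mathfrak u_\alpha)^n\subset\m^2$.
\end{proof}

The same method applies to modules that are not semisimple.

\begin{teo}\label{teo:any}
Assume iii) and iv), and let $V$ be any admissible module. Then $X_V$ is a normal compactification of $G$ if and only if $f_\alpha V_\lambda\neq0$ and $e_\alpha V_{\lambda-\alpha}\neq0$ for all $\alpha\in I$, and every little brother of $\lambda$ is the highest weight of a composition factor of $V$.
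\end{teo}

\begin{proof}
By Lemma~\ref{lem:orbit} a), the conditions on $f_\alpha$ and $e_\alpha$ are equivalent to a) of Proposition~\ref{prop:tangent}. They also make each $V_L(-\alpha)$ a composition factor of $V'$.

By Proposition~\ref{prop:square} and \eqref{eq:dim}, $\m/\m^2=\bigoplus_{h\in\Hb}\cf(V_L(h))$. So b) holds exactly when each $V_L(h)$, $h\in\Hb$, is a composition factor of $V'$. By the description of the modules $N_{\mu,d}$ above, if $-h\notin I$ this happens exactly when $\lambda+h$ is dominant and $V(\lambda+h)$ is a composition factor of $V$.
\end{proof}

For instance, assuming iii) and iv), condition ii) disappears if one uses the tilting modules $\Tm(\mu)$ in place of the simple ones, since $\Wm(\lambda)\subset\Tm(\lambda)$.

\begin{oss}\label{oss:zero}
Proposition~\ref{prop:tangent} is also valid in characteristic zero. There its condition a) always holds, and $\m^2=\Bbbk[L]_{\Gamma''}$ by (F4). So \eqref{eq:cf} shows that $X_\Pi$ is a normal compactification of $G$ if and only if $\Pi\supset\Lb$. Comparing with \cite[Theorem~1]{GR}, we see that the two definitions of $\Lb$ agree whenever that theorem applies.
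\end{oss}

\begin{oss}\label{oss:large}
If $G$ is adjoint, the elements of $\Hb$ have degree one by \eqref{eq:rootlattice}. So iv) implies iii), by \eqref{eq:degone}.

For any $G$, conditions iii) and iv) hold if $p\geq2\mathsf h-2$, where $\mathsf h$ is the largest Coxeter number of a simple factor. Indeed, by Carath\'eodory's theorem an element $h\in\Hb$ is either a root or a combination, with coefficients in $[0,1)$, of linearly independent roots lying in $\Gamma$. This gives $\langle h,\beta^\vee\rangle\leq\mathsf h-1$, and so $\langle h+\rho_L,\beta^\vee\rangle\leq p$, for all positive roots $\beta$ of $L$. The Jantzen sum of $\Wm_L(h)$ is therefore empty.
\end{oss}

\begin{ex}
Let $G=\mathrm{SL}(n)$ with $n=p+3$, and let $I=\{\alpha_2\}$. Then $\Gamma$ consists of the weights whose first two coordinates are $\leq0$ and whose other coordinates are $\geq0$. Consider
$$\textstyle h=(-\frac1n,\,-\frac1n-p,\,1-\frac1n,\dots,1-\frac1n).$$
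In any decomposition of $h$ in $\Gamma$, one summand has first coordinate $0$. That summand has integer coordinates, the last $n-2$ of which lie in $[0,1)$, so it is zero. Hence $h\in\Hb$. Since $\langle h,\alpha_1^\vee\rangle=p$, the module $\Wm_L(h)$ is reducible. Thus no $X_\Pi$ with this support is a normal compactification of $G$, although $p$ is a good prime for $G$.
\end{ex}

\section{Smoothness.}

The normality criterion reduces smoothness to a numerical identity that does not involve $p$.

\begin{teo}\label{teo:smooth}
Let $\Pi$ be simple with maximal element $\lambda$. Then $X_\Pi$ is a smooth compactification of $G$ if and only if i)--iv) hold and
\begin{equation}\label{eq:smooth}
\sum_{h\in\Hb}(\dim\Wm_L(h))^2=\dim L .
\end{equation}
These conditions are equivalent to those of Theorem 2.
\end{teo}

\begin{proof}
Suppose that $X_\Pi$ is a normal compactification of $G$. By Proposition~\ref{prop:tangent} it is smooth exactly when $Z$ is smooth. As $Z$ contracts to $0$, this means $\dim\m/\m^2=\dim L$. By Theorem~\ref{teo:normal}, Proposition~\ref{prop:square} and \eqref{eq:dim}, this is \eqref{eq:smooth}. The first assertion follows.

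By Remark~\ref{oss:zero}, the same argument shows that i) and \eqref{eq:smooth} hold if and only if $X^{\mathbb C}_\Pi$ is a smooth compactification of $G_{\mathbb C}$. Assume this. It remains to see when iii) and iv) hold.

By \cite[Theorem~2]{GR}, $G$ is a direct product of adjoint simple groups and groups $\mathrm{Sp}(2r)$. Conditions iii) and iv) can be checked on each factor.

On an adjoint factor, \cite[Theorem~B]{BGMR} gives two properties of $I$. It contains the branch vertex, if there is one. In the non-simply laced case, if it contains a long root, then it contains the short root adjacent to a long one. So only the row of the table with $\mathsf G_2$ and $\alpha$ short can occur. By Remark~\ref{oss:large}, iii) follows from iv) on such a factor.

On a factor $\mathrm{Sp}(2r)$, \cite[Theorem~2]{GR} gives $I=\{\alpha_k,\dots,\alpha_r\}$ for some $k$, and the only little brother is $\lambda+\omega_{r-1}-\omega_r$. Its restriction to the derived group of $L$ is zero or minuscule, so iii) holds. The diagram $K\cup\{\alpha\}$, when there is one, is of type $\mathsf A$ unless $k=r\geq2$. In that case the only forbidden prime is $2$.
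\end{proof}

\end{document}
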